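\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\gf}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Slow entropy of time-dependent Hamiltonian systems]{Slow entropy of time-dependent Hamiltonian systems on cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frauenfelder and Schlenk proved that the flow of a time-periodic classical Hamiltonian on $T^*B$ stretches some curve at least like $n^{1/2}$, under a hypothesis on $\pi_1(B)$. We remove the hypothesis and raise the exponent to $2/3$. It becomes the optimal exponent $1$ if $\pi_1(B)$ is infinite or all geodesics are closed. For finite families of compact Lagrangian submanifolds we prove the optimal linear bound for every closed $B$. If $\pi_1(B)$ is finite, this needs neither convexity nor periodicity: the main assumption is that the Hamiltonian is larger at infinity than on the zero section. For periodic Hamiltonians of at least linear growth, we show that at most times the volume also dominates the growth of the homology of the loop space of $B$.
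\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The complexity of a diffeomorphism can be measured by the rate at which its iterates stretch submanifolds. For smooth maps of compact manifolds, the largest exponential rate is the topological entropy, by the theorems of Yomdin and Newhouse. Frauenfelder and Schlenk \cite{FS1} studied the polynomial rate and bounded it from below for three classes of symplectomorphisms of cotangent bundles. For two of these classes they reached the optimal exponent $1$. This paper is about the remaining class, classical Hamiltonian systems, for which they obtained $1/2$.

Let $(B,g)$ be a closed connected Riemannian manifold of dimension $d\ge1$. We give $T^*B$ the induced metric $g^*$, and write $\mu$ for the volume of submanifolds, $\pi\colon T^*B\to B$ for the projection, and $\lambda=p\,dq$. All Hamiltonians are $C^\infty$. We denote the flow by $\gf^t$, and put $\gf=\gf^1$. The \emph{slow volume growth} in dimension $i$ is
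\[
s_i(\gf)=\sup_\sigma\,\liminf_{n\to\infty}\frac{\log\mu(\gf^n\sigma)}{\log n},
\]
where $\sigma$ runs over the smoothly embedded $i$-cubes. Restricting to Lagrangian cubes defines $l(\gf)\le s_d(\gf)$. A Hamiltonian is \emph{classical} if it is $1$-periodic in $t$ and has the form
\[
H(t,q,p)=\tfrac12|p-A(t,q)|^2+V(t,q).
\]
Theorem~2 of \cite{FS1} assumes that $\pi_1(B)$ is finite or has infinitely many conjugacy classes. It states that $s_1(\gf)\ge1/2$ for every classical $H$, and that $s_1(\gf)\ge1$ if $H$ is independent of $t$ outside a compact set. The loss in the general case comes from orbits whose energy is unbounded. Such orbits do occur, see \cite{BT}.

\begin{mainthm}\label{t:curves}
Let $H$ be a classical Hamiltonian on $T^*B$, for any closed connected $B$.
\begin{itemize}
\item[(i)] $s_1(\gf)\ge2/3$. If $A$ is independent of $t$, then $s_1(\gf)\ge3/4$.
\item[(ii)] $s_1(\gf)\ge1$ if $\pi_1(B)$ is infinite, or if all geodesics of $g$ are closed, or if $H$ is independent of $t$ outside a compact set.
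\end{itemize}
\end{mainthm}

The geodesic flow of a flat torus has $s_1=1$, so (ii) is sharp.

Our main result gives a linear bound in the middle dimension, with no restriction on the metric. For $f\in C^\infty(B)$ let $\Gamma_f\subset T^*B$ be the graph of $df$.

\begin{mainthm}\label{t:linear}
Assume that $\pi_{r+1}(B)\otimes\Q\ne0$ for some even $r\ge2$. Let $H\colon\R\times T^*B\to\R$ be bounded below, with complete flow, and suppose that
\begin{equation}\label{e:twist}
\sup_{t,q}H(t,q,0)\;<\;\lim_{R\to\infty}\ \inf_{t,\,q,\,|p|\ge R}H(t,q,p)\;\le\;\infty .
\end{equation}
Then there are $f_0,\dots,f_J\in C^\infty(B)$ and $c>0$ such that
\[
\sum_{j=0}^J\mu(\gf^n\Gamma_{f_j})\ge c\,n\qquad\text{for all }n\in\N .
\]
\end{mainthm}

Here $H$ need not be periodic or convex. The hypothesis on $B$ holds unless the universal cover $\widetilde B$ is rationally acyclic, and in particular it holds if $\pi_1(B)$ is finite. Indeed, if $\widetilde B$ has no odd rational homotopy, it is rationally a product of Eilenberg--MacLane spaces of even degree. Its rational homology is then trivial or non-zero in arbitrarily high degrees, and the latter is impossible for a manifold.

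Theorem~\ref{t:linear} is sharp in two senses. The example $H=0$ shows that \eqref{e:twist} must be strict. The Hamiltonians generating the twists over compact rank one symmetric spaces satisfy \eqref{e:twist}, and their volume growth is at most linear, by the proof of \cite[Proposition~5.3]{FS1}.

Define $\hat l(\gf)$ like $l(\gf)$, but using the total volume of a finite family of Lagrangian cubes. Define $\bar l(\gf)$ like $l(\gf)$, but with $\limsup$ in place of $\liminf$, as in \cite{FLS}. Then $l\le\hat l\le\bar l$.

\begin{maincor}
For every closed connected $B$ and every classical Hamiltonian on $T^*B$, there are $c>0$ and a finite family of Lagrangian cubes whose images under $\gf^n$ have total volume at least $cn$ for all $n$. In particular $\bar l(\gf)\ge\hat l(\gf)\ge1$.
\end{maincor}

If a small proportion of the times $n$ is discarded, the whole homology of the loop space can be used. Fix a field $\F$ and a point $o\in B$. Let $\Omega^\ell\subset\Omega B$ be the set of loops $[0,1]\to B$ based at $o$ with Lipschitz constant at most $\ell$. Let $\beta(\ell)<\infty$ be the rank of $H_*(\Omega^\ell;\F)\to H_*(\Omega B;\F)$.

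\begin{mainthm}\label{t:loops}
Let $B$ be any closed connected manifold. Let $H$ be $1$-periodic in $t$, with complete flow, and assume that $H\ge\eps|p|-C$ for some $\eps\in(0,1]$ and $C\in\R$. For every $\delta>0$ there is $f\in C^\infty(B)$ such that, for all large $N$, the inequality
\[
\mu(\gf^n\Gamma_0)+\mu(\gf^n\Gamma_f)\;\ge\;\tfrac12\vol(B)\,\beta(\eps N/8)
\]
holds for all but at most $\delta N$ of the integers $n\in[N,2N)$.
\end{mainthm}

\noindent{\bf Examples.} The following apply in particular to all classical Hamiltonians.

1. The number $\beta(\ell)$ is at least the number of elements of $\pi_1(B)$ of length at most $\ell$. So $\bar l(\gf)\ge d$ on $T^d$. The flat geodesic flow has $\bar l=d$, so the exponent in Theorem~\ref{t:loops} is sharp.

2. If $\pi_1(B)$ is finite, Gromov's theorem \cite{G} gives $\beta(C'N)\ge\sum_{k\le N}\dim H_k(\Omega\widetilde B;\F)$ for a constant $C'$. Hence $\bar l(\gf)$ is at least the invariant $\gamma(B)$ of \cite{FLS}. By that paper, $\gamma(B)\ge2$ unless $\widetilde B$ has the integral cohomology ring of a compact rank one symmetric space.

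3. If $B$ is rationally hyperbolic, or $\pi_1(B)$ grows exponentially, then some Lagrangian cube $\sigma$ has $\limsup\frac1n\log\mu(\gf^n\sigma)>0$.

\medskip
Bounds for volume growth in terms of the loop space go back to Dinaburg, Gromov and Paternain for geodesic flows, see \cite{Pa}. The work closest to Theorems~\ref{t:linear} and \ref{t:loops} is \cite{FS2}, which treats Hamiltonians equal to a function of $|p|$ outside a compact set. There are versions for Reeb flows \cite{MS,FLS} and for positive contactomorphisms \cite{D}. These results control individual fibres, which ours do not, but in all of them the orbits stay in a compact invariant set. Abbondandolo and Figalli \cite{AF} need no such set, and find infinitely many orbits on a fixed time interval. For volume growth one needs many orbits of length $n$ that start in a compact set independent of $n$. This is what we prove.

Two natural statements remain open when $\pi_1(B)$ is finite and $g$ is arbitrary. We expect that $s_1(\gf)\ge1$ for every classical Hamiltonian, but we prove only Theorem~\ref{t:curves}\,(i). We also do not know whether the family in the Corollary can be replaced by one embedded cube, which would give $l(\gf)\ge1$.

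\section{Outline of the proofs}

For finite $\pi_1(B)$, Theorem~\ref{t:curves} starts from Polterovich's idea \cite{Po}, as does \cite{FS1}. If a curve joins two orbits of different mean action, then the integral of $\lambda$ over its $n$-th image grows linearly. The image can be short only if it reaches a high speed $v$. We take one of the two orbits to be action minimizing. Reaching the speed $v$ then costs an excess action of order $v^3$, and this bounds $v$. For infinite $\pi_1(B)$ we use Mather's a priori estimate for minimizers \cite{Ma}.

For Theorem~\ref{t:linear} we count orbits from the graphs $\Gamma_{f_j}$ to a fibre $T_b^*B$. They are the critical points of an action functional on the space of paths ending at $b$. This space is contractible, so its topology forces almost no critical points. We restore the loop space by pulling back a universal bundle over $B$, and we add to the action a penalty $\theta$ for each dimension of a cell in the structure group. Because of this choice, the Morse index $i$ and the action $a$ of an orbit enter the minimax values only through the \emph{weight} $a-\theta i$. The powers of one cohomology class then produce weights that fill an interval of length $n$, up to bounded gaps.

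For Theorem~\ref{t:loops} we compare the minimax values for the times $n$ and $n+1$. Their difference bounds the number of missing orbits, and the differences telescope.

The minimax values are defined as in Viterbo's theory of generating functions \cite{V}. The use of chains on the loop space as coefficients in Morse theory goes back to Barraud and Cornea \cite{BC}.

\section{Proof of Theorem~\ref{t:curves}}

In this section $H$ is classical, and $c,C$ are positive constants independent of $n$. The Lagrangian is
\[
L(t,q,\dot q)=\tfrac12|\dot q|^2+A(t,q)\dot q-V(t,q).
\]
Along an orbit $\dot q=p-A$, and $\frac{d}{dt}\frac12|\dot q|^2=-(\partial_tA+dV)\dot q$. Hence
\begin{equation}\label{e:acc}
|\dot q|\ \text{ is a $C$-Lipschitz function of $t$.}
\end{equation}
In particular the flow is complete.

\subsection{Infinite fundamental group}
The next lemma is Mather's a priori estimate \cite{Ma}, on the universal cover. We include the short proof.

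\begin{lemma}\label{l:mather}
For every $\rho>0$ there is $\rho'$ with the following property. Let $n\ge6$, and let $\gamma\colon[0,n]\to\widetilde B$ minimize the action with fixed endpoints at distance at most $\rho n$. Then $|\dot\gamma|\le\rho'$.
\end{lemma}

\begin{proof}
Put $e_j=\int_j^{j+1}|\dot\gamma|^2$. Comparison with a geodesic gives $\sum e_j\le Cn$. Fix $j$. At least $n/4$ of the intervals $[2i,2i+2]\subset[0,n]$ do not overlap $[j,j+1]$, so one of them has $e_{2i}+e_{2i+1}\le4C$. Run through that piece of $\gamma$ at double speed, and through $\gamma|_{[j,j+1]}$ at half speed. The other pieces are shifted in time by integers and keep their action. The total action therefore changes by at most $-e_j/4+C'\sqrt{e_j}+C'$, with $C'$ depending only on $H$ and $\rho$. By minimality $e_j$ is bounded, and \eqref{e:acc} bounds the speed.
\end{proof}

\begin{proposition}\label{p:infinite}
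If $\pi_1(B)$ is infinite, there are an embedded curve $\sigma$ and a Lagrangian cube $\sigma'$ with $\mu(\gf^n\sigma)\ge cn$ and $\mu(\gf^n\sigma')\ge cn$ for all $n$.
\end{proposition}

\begin{proof}
Given $\rho$, choose minimizers $\gamma_n\colon[0,n]\to\widetilde B$ with endpoints at distance $2\rho n$. Their speed is bounded by some $\rho'$. Let $k_n\in\{0,\dots,n\}$ minimize
\[
u(k)=\dist(\gamma_n(0),\gamma_n(k))-\rho k .
\]
Since $u(k_n)\le0$ and $u(n)=\rho n$, we have $n-k_n\ge\rho n/\rho'$. Moreover $\dist(\gamma_n(k_n),\gamma_n(k_n+j))\ge\rho j$ for $0\le j\le n-k_n$. Shift time by $k_n$, apply deck transformations, and pass to a limit. This gives an orbit with
\[
\rho j\le\dist(\gamma(0),\gamma(j))\le\rho'j\qquad\text{for all }j\in\N.
\]
Take one such orbit for $\rho=1$, and a second one with $\rho$ replaced by $\rho'+1$. Join their initial points in $T^*B$ by an embedded curve $\sigma$. The endpoints of a lift of $\pi(\gf^n\sigma)$ to $\widetilde B$ are at distance at least $n-C$. This proves the first claim.

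For large $n$, every $b\in B$ has at least $cn$ lifts within distance $n$ of a fixed lift of $o$. By Lemma~\ref{l:mather}, the minimizers ending at these lifts start in a fixed cube $\sigma'\subset T_o^*B$. So $\pi\circ\gf^n|_{\sigma'}$ covers every point at least $cn$ times. Since $\pi$ is $1$-Lipschitz, the second claim follows.
\end{proof}

\subsection{Finite fundamental group}
Let $F_n(z)$ be the action on $[0,n]$ of the orbit starting at $z$. Then $dF_n=(\gf^n)^*\lambda-\lambda$.

Let $m_n$ be the minimal action among all curves $[0,n]\to B$. Cutting a curve gives $m_{n+k}\ge m_n+m_k$. Joining two curves by a geodesic in unit time gives $m_{n+k+1}\le m_n+m_k+C$. So $m_n$ is additive up to a bounded error. After adding a constant to $V$ we may assume that $|m_n|\le C$. Thus $F_n\ge-C$ everywhere.

A curve realizing $m_n$ is an orbit starting on the zero section, and its action on $[0,k]$ is at most $m_n-m_{n-k}\le2C$. A limit $x_0$ of the initial points therefore satisfies $|F_k(x_0)|\le2C$ for all $k$.

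Since $\pi_1(B)$ is finite, the actions of the $1$-periodic orbits are unbounded from above, by Benci's theorem (\cite{Be}, see \cite[Proposition~4.1]{FS1}). So there is a fixed point $x_1$ with $F_n(x_1)=cn$ and $c>0$.

Join $x_0$ to $x_1$ by an embedded curve $\sigma$. Let $\ell_n$ be the length of $\gf^n\sigma$, and let $v_n$ be the maximum of $|p|$ on $\gf^n\sigma$. Integrating $dF_n$ from $x_0$, and using $|\lambda|=|p|$, we get
\begin{equation}\label{e:stokes}
F_n(z)\le v_n\ell_n+C\quad\text{for all }z\in\sigma,\qquad\text{in particular}\qquad cn\le v_n\ell_n+C .
\end{equation}

\begin{proof}[Proof of (i)]
By Proposition~\ref{p:infinite} we may assume that $\pi_1(B)$ is finite. Choose $z\in\sigma$ with $|p(\gf^nz)|=v_n$, and suppose that $v_n$ is large. Let $j\le n$ be the largest integer such that the orbit of $z$ has speed at least $v_n/2$ on $[n-j,n]$. The initial speed is bounded, so $j<n$, and \eqref{e:acc} gives $j\ge cv_n$. The action on $[n-j,n]$ is at least $jv_n^2/16$, and the action on $[0,n-j]$ is at least $-C$. By \eqref{e:stokes},
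\[
cv_n^3\le v_n\ell_n+C .
\]
So $v_n\le C(1+\ell_n)^{1/2}$ for all $n$. The second inequality in \eqref{e:stokes} now gives $\ell_n\ge cn^{2/3}$.

If $A$ is independent of $t$, then $|dH/dt|=|\partial_tV|\le C$ along orbits. Hence $j\ge cv_n^2$. The same argument gives $v_n\le C(1+\ell_n)^{1/3}$ and $\ell_n\ge cn^{3/4}$.
\end{proof}

The following lemma is classical averaging to all orders. See \cite{BGMR} for its quantum analogue.

\begin{lemma}\label{l:zoll}
If all geodesics of $g$ are closed, then for every $\eps>0$ the orbits starting in a given compact set satisfy $|p(t)|\le C_\eps(1+t)^\eps$ for $t\ge0$.
\end{lemma}

\begin{proof}
The geodesics have a common period \cite[Lemma~7.11]{Bes}. So $I=|p|$ generates a circle action away from the zero section, which commutes with dilations. Let $\mathcal S^m$ consist of the time-periodic functions, defined for large $I$, that are $O(I^m)$ together with all iterated derivatives along $\partial_t$ and along dilation invariant vector fields. Then $\{\mathcal S^m,\mathcal S^{m'}\}\subset\mathcal S^{m+m'-1}$.

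Suppose that $H=\frac12I^2+H'+P$, where $H'\in\mathcal S^1$ is circle invariant, $P\in\mathcal S^m$ and $m\le1$. This holds initially with $H'=0$ and $m=1$. Let $\bar P$ be the average of $P$ over the circle action. Integration along the circles gives $\chi\in\mathcal S^{m-1}$ with $\{\frac12I^2,\chi\}=\bar P-P$.

For each $t$ change coordinates by the time-$1$ map of $\chi(t,\cdot)$. This map is defined for large $I$, preserves the classes $\mathcal S^{m'}$, and changes $I$ by $O(1)$. Its dependence on $t$ adds a term in $\mathcal S^{m-1}$ to the Hamiltonian. By Taylor's formula the new Hamiltonian is $\frac12I^2+(H'+\bar P)+P'$ with $P'\in\mathcal S^{m-1}$.

For any $k$, finitely many such steps lead to $P\in\mathcal S^{-k}$. In the final coordinates $|\dot I|=|\{I,P\}|\le CI^{-k}$ for large $I$. Hence $I\le C(1+t)^{1/(k+1)}$.
\end{proof}

\begin{proof}[Proof of (ii)]
Again we may assume that $\pi_1(B)$ is finite. If all geodesics are closed, Lemma~\ref{l:zoll} and \eqref{e:stokes} give $\ell_n\ge c_\eps n^{1-\eps}$ for every $\eps>0$. If $H$ is independent of $t$ outside a compact set, then $v_n$ is bounded and $\ell_n\ge cn$, as in \cite{FS1}.
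\end{proof}

\section{A discrete action functional}\label{s:discrete}

From now on $H$ is any Hamiltonian with complete flow. We use a finite dimensional model of the action functional, in the spirit of \cite{LS}. Fix $n\in\N$ and a finite set $\mathcal F\subset C^\infty(B)$.

\subsection{The functional}
Embed $B$ isometrically in a Euclidean space $W$. Identify $T_q^*B$ with $T_qB\subset W$, and let $\Pi_q\colon W\to T_qB$ be the orthogonal projection. Extend $H$ by
\[
\widetilde H(t,q,\xi)=H(t,q,\Pi_q\xi)+|\xi-\Pi_q\xi|^2,\qquad \xi\in W .
\]
Choose $\varrho$ so large that the orbits starting on the graphs $\Gamma_f$, $f\in\mathcal F$, stay in $\{|p|<\varrho\}$ during $[0,n]$. Let $\vartheta\colon W\to[0,1]$ be smooth with compact support and equal to $1$ for $|\xi|\le\varrho$. Put
\[
K(t,q,\xi)=\vartheta(\xi)\widetilde H(t,q,\xi)+(1-\vartheta(\xi))|\xi| .
\]
The derivatives $\partial_qK$ and $\partial_\xi K$ are bounded for $t\in[0,n]$. We are free to enlarge $\varrho$.

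Let $\kappa\colon W\to W$ be smooth with compact support and equal to the identity near $0$. For $v\in W$ let $\Phi_v\colon B\to B$ be the time-$1$ map of the vector field $q\mapsto\Pi_q\kappa(v)$. By the implicit function theorem, nearby points $q,q'$ determine a small vector $v(q,q')\in T_qB$, depending smoothly on them, with
\begin{equation}\label{e:v}
\Phi_{v(q,q')}(q)=q',\qquad |v(q,q')|\le2\dist(q,q').
\end{equation}

Let $\tau$ be the inverse of a large integer, put $M=n/\tau$, and fix $b\in B$. A point $x=(v_i,\xi_i)_{0\le i<M}$ of $X=(W\times W)^M$ determines points of $B$ by
\[
q_M=b,\qquad q_{i+1}=\Phi_{v_i}(q_i).
\]
Joining them by the flow lines gives a path from $e(x):=q_0$ to $b$, which depends continuously on $x$. Define
\[
S(x)=\sum_{i=0}^{M-1}\bigl(\langle\xi_i,v_i\rangle-\tau K(i\tau,q_i,\xi_i)\bigr),\qquad S^f=S+f\circ e .
\]
Each $S^f$ is a non-degenerate quadratic form plus a function with bounded gradient. So it satisfies the Palais--Smale condition and has a compact critical set.

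Let $X_0=\{\xi=0\}\subset X$. It has codimension $\nu=M\dim W$, and we let $u\in H^\nu(X,X\setminus X_0)$ be its Thom class. If $H\le C_0$ on the zero section, then
\begin{equation}\label{e:lower}
S\ge-C_0n\quad\text{on }X_0 .
\end{equation}

\subsection{Critical points and volume}

\begin{lemma}\label{l:volume}
Let $f\in\mathcal F$. For small $\tau$, the function $S^f$ is Morse for almost every $b\in B$, and
\[
\lim_{\tau\to0}\int_B\#\Crit S^f\;db\;\le\;\mu(\gf^n\Gamma_f).
\]
\end{lemma}

\begin{proof}
Introduce Lagrange multipliers $p_{i+1}\in T^*_{q_{i+1}}B$ for the constraints $q_{i+1}=\Phi_{v_i}(q_i)$. The critical points are given by $p_0=df(q_0)$, $q_M=b$, the constraints, and
\[
v_i=\tau\,\partial_\xi K,\qquad \xi_i=p_{i+1}\circ\partial_v\Phi,\qquad p_{i+1}\circ\partial_q\Phi=p_i-\tau\,\partial_qK .
\]
Here the derivatives are taken at $(i\tau,q_i,v_i,\xi_i)$.

Let $(q_i,p_i)$ range over a compact set. The equations force $v_i=O(\tau)$ and $\xi_i=p_i+O(\tau)$. For small $\tau$ the implicit function theorem gives a unique solution $(v_i,\xi_i,q_{i+1},p_{i+1})$, smooth in $\tau$ and in the data.

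In local coordinates put $\xi(q,p)=p\circ\Pi_q$. Since $\partial_v\Phi|_{v=0}=\Pi_q$, the derivative of $(q_{i+1},p_{i+1})$ at $\tau=0$ is
\[
\bigl(\partial_p,\,-\partial_q\bigr)\,K\bigl(t,q,\xi(q,p)\bigr).
\]
For $|p|<\varrho$ this is the Hamiltonian vector field of $H$. So the equations form a smooth consistent one-step scheme for the flow. By the usual Gronwall estimate, applied to the scheme and to its linearization, the map $\psi_\tau\colon B\to B$, $q_0\mapsto q_M$, converges in $C^1$ to $\pi\circ\gf^n\circ df$.

The critical points of $S^f$ thus correspond to the points of $\psi_\tau^{-1}(b)$. Linearizing the same equations identifies the kernel of the Hessian with the kernel of $D\psi_\tau$. Sard's theorem gives the first claim. By the area formula, the integral equals $\int_B|\det D\psi_\tau|$. This converges to $\int_B|\det D(\pi\circ\gf^n\circ df)|$, which is at most $\mu(\gf^n\Gamma_f)$.
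\end{proof}

We call $b$ \emph{regular} if $S^f$ is Morse for all $f\in\mathcal F$. Homology has coefficients in a field.

\begin{lemma}\label{l:lens}
Let $b$ be regular, and let $f,f'\in\mathcal F$ satisfy $f\le f'\le f+R$. Then
\[
\dim H_i\bigl(\{S^f<a\},\{S^{f'}<a\}\bigr)
\]
is at most the number of critical points of $S^f$ of index $i$ with value in $[a-R,a)$, plus the number of critical points of $S^{f'}$ of index $i-1$ with value in $[a-R,a)$.
\end{lemma}

\begin{proof}
Put $P_a=\{S^f<a\}$ and $Q_a=\{S^{f'}<a\}$. Then $Q_{a-R}\subset P_{a-R}\subset Q_a\subset P_a$. In the exact sequence
\[
H_i(P_a,P_{a-R})\to H_i(P_a,Q_a)\to H_{i-1}(Q_a,P_{a-R})
\]
the second map factors through $H_{i-1}(Q_a,Q_{a-R})$. Now apply the Morse inequalities to the pairs $(P_a,P_{a-R})$ and $(Q_a,Q_{a-R})$.
\end{proof}

\section{Proof of Theorem~\ref{t:linear}}

In this section homology has rational coefficients.

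\subsection{The choice of the graphs}
Add a constant to $H$ so that $H\ge0$. By \eqref{e:twist} there are $C_0\ge0$ and $\eta,R_0>0$ with
\[
\widetilde H(t,q,0)\le C_0,\qquad \widetilde H(t,q,\xi)\ge C_0+4\eta\quad\text{for }|\xi|\ge R_0 .
\]
For large $\varrho$ the function $K\ge0$ satisfies the same inequalities.

Choose a smooth based map $\omega\colon S^r\to\Omega B$ of infinite order in $\pi_r(\Omega B)=\pi_{r+1}(B)$. Its class in $H_r(\Omega B)$ is non-zero, because the rational Hurewicz map of a loop space is injective \cite[Appendix]{MM}. Choose $\ell_0\ge\diam B$ such that $\omega$ takes values in $\Omega^{\ell_0}$. Put
\[
\alpha=\frac{\eta}{8R_0\ell_0},\qquad \theta=\frac{C_0+\eta+1}{\alpha}.
\]

By Milnor \cite[\S5]{Mi}, there is a locally trivial principal $G$-bundle $E\to B$ with contractible total space, where $G$ is a topological group and a countable CW complex with cellular multiplication. Thus the skeleta satisfy $G_m\cdot G_{m'}\subset G_{m+m'}$.

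Cover $B$ by open sets $U_1,\dots,U_J$, with $o\in U_1$, and trivialize $E$ near each closure $\overline U_j$. By compactness, all transition functions on the sets $\overline U_i\cap\overline U_j$ take values in one skeleton $G_D$. For $\zeta\in E$ over $U_j$, let $h_j(\zeta)$ be the least $m$ such that the $G$-coordinate of $\zeta$ in the $j$-th trivialization lies in $G_m$. If $\zeta$ is not over $U_j$, put $h_j(\zeta)=h_i(\zeta)$, where $i$ is the least index such that $\zeta$ is over $U_i$. The functions $h_j\colon E\to\{0,1,2,\dots\}$ are not continuous, but they satisfy
\begin{equation}\label{e:hD}
|h_i-h_j|\le D\quad\text{on }E .
\end{equation}
Fix a point $\zeta_o$ over $o$ with $h_1(\zeta_o)=0$.

Let $\chi_1,\dots,\chi_J$ be a partition of unity subordinate to the cover. Define
\[
R=J\theta D+2,\qquad f_0=0,\qquad f_j=R(\chi_1+\dots+\chi_j).
\]
In particular $f_J=R$. None of these choices depends on $n$.

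\subsection{Minimax values}
Let $n$ be large. Apply Section~\ref{s:discrete} with $\mathcal F=\{f_0,\dots,f_J\}$, a small $\tau$, and a regular $b$. Let $Z=e^*E$ be the space of pairs $(\zeta,x)\in E\times X$ with $\zeta$ over $e(x)$. Put
\[
Z(j,f,a)=\{(\zeta,x)\in Z:\ \theta h_j(\zeta)+S^f(x)<a\},\qquad Z^-=Z\bigl(1,0,-(C_0+\eta)n\bigr).
\]
By \eqref{e:lower}, the set $Z^-$ projects into $X\setminus X_0$. So $u$ pulls back to $H^\nu(Z,Z^-)$.

Let $\widehat Z$ be the space of pairs $(\zeta,\gamma)$, where $\gamma$ is a path in $B$ ending at $b$ and $\zeta\in E$ lies over $\gamma(0)$. Taking the path of $x$ defines a map $Z\to\widehat Z$. The projection $\widehat Z\to E$ is a fibration over a contractible base. Its fibre over $\zeta_o$ is the space of paths from $o$ to $b$, so $\widehat Z$ is weakly equivalent to $\Omega B$. Choose $y\in H^r(\widehat Z)$ which is non-zero on $\omega$, and denote its pull-back to $Z$ by $y$ as well. For $k\ge0$ define
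\[
c_k=\inf\bigl\{a>-(C_0+\eta)n:\ uy^k\ne0\text{ in }H^{\nu+rk}\bigl(Z(1,0,a),Z^-\bigr)\bigr\}.
\]

\begin{lemma}\label{l:bounds}
There is an integer $k_n\ge\alpha n$ such that
\[
-C_0n\le c_0\le c_1\le\dots\le c_{k_n}\le\eta n .
\]
\end{lemma}

\begin{proof}
If $a\le-C_0n$, then $Z(1,0,a)$ projects into $X\setminus X_0$, and $u$ restricts to zero. If $uy^k=0$, then $uy^{k+1}=0$. It remains to prove the upper bound.

Let $k=k_n$ be the largest integer with $\ell:=(k+1)\ell_0\le\eta n/(4R_0)$. For large $n$ we have $k\ge\alpha n$. For $s=(s_1,\dots,s_k)\in\Sigma:=(S^r)^k$, let $\gamma_s\colon[0,1]\to B$ be the concatenation of $\omega(s_1),\dots,\omega(s_k)$ and a shortest geodesic from $o$ to $b$. It is $\ell$-Lipschitz. Under $s\mapsto(\zeta_o,\gamma_s)$, the class $y$ pulls back to a non-zero multiple of the sum of the $k$ standard generators of $H^r(\Sigma)$. Since $r$ is even, $y^k$ is non-zero on $[\Sigma]$.

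We turn this family into a relative cycle in $Z$. Choose $\delta\in(0,1)$ with
\[
(1-\delta)(C_0+4\eta)\ge C_0+3\eta .
\]
Let $\phi\colon W\to[0,1]$ be continuous, equal to $1$ for $|\xi|\le R_0$ and to $0$ for $|\xi|\ge2R_0$. For $\xi\in W^M$ put $m(\xi)=\sum_i\phi(\xi_i)$, and let $\mathcal D=\{m>\delta M/2\}$. For $(s,\xi)\in\Sigma\times\mathcal D$ define
\[
t_0=0,\qquad t_{i+1}=t_i+\frac{\phi(\xi_i)}{m(\xi)},\qquad v_i=v\bigl(\gamma_s(t_i),\gamma_s(t_{i+1})\bigr).
\]
The $v_i$ are defined if $\tau$ is small. The resulting point $x(s,\xi)\in X$ has $e(x)=o$, so $(\zeta_o,x(s,\xi))\in Z$. Since $v_i=0$ whenever $|\xi_i|\ge2R_0$, \eqref{e:v} gives
\[
\sum_i\langle\xi_i,v_i\rangle\le4R_0\ell\le\eta n .
\]
Hence $S\le\eta n$ on the whole family.

If $m(\xi)<\delta M$, more than $(1-\delta)M$ of the $\xi_i$ satisfy $|\xi_i|>R_0$, and so
\[
S\le\eta n-(1-\delta)(C_0+4\eta)n\le-(C_0+2\eta)n .
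\]
Also $S\to-\infty$ uniformly as $|\xi|\to\infty$. So for large $T$ the family lies in $Z^-$ whenever $\xi$ is outside the compact set $\mathcal D_1=\{m\ge\delta M,\ |\xi|\le T\}$, which contains $0$.

Take the product of $[\Sigma]$ with the orientation class in $H_\nu(\mathcal D,\mathcal D\setminus\mathcal D_1)$. The class $u$ pulls back to the Thom class of $\Sigma\times\{0\}$. For $\xi=0$, the paths of $x(s,0)$ are uniformly close to the $\gamma_s$, and so form a homotopic family. Therefore $uy^k$ is non-zero on this relative cycle, and $c_k\le\eta n$.
\end{proof}

\subsection{Minimax values and weights}
Define the \emph{weight} of a critical point $x$ of $S^{f_j}$ by
\[
w(x)=S^{f_j}(x)-\theta\,(\ind x-\nu),
\]
and put $w_k=c_k-\theta rk$.

\begin{proposition}\label{p:key}
For each $k\le k_n$, one of the functions $S^{f_0},\dots,S^{f_J}$ has a critical point $x$ with $|w(x)-w_k|\le R+\theta$.
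\end{proposition}

\begin{proof}
Put $i=\nu+rk$ and $a_j=c_k+1+(j-1)\theta D$ for $1\le j\le J$. We take $n$ so large that $\eta n\ge R+\theta D$. By \eqref{e:hD} and Lemma~\ref{l:bounds}, all the sets $Z(\cdot,\cdot,\cdot)$ below then contain $Z^-$.

\smallskip
\noindent{\bf Step 1.} \emph{For some $j$, the pair $(P,Q)=\bigl(Z(j,f_{j-1},a_j),\,Z(j,f_j,a_j)\bigr)$ has $H_i(P,Q)\ne0$.}

Suppose not. The class $uy^k$ is non-zero on $(Z(1,f_0,a_1),Z^-)$. If it is non-zero on $(Z(j,f_{j-1},a_j),Z^-)$, then it is non-zero on $(Z(j,f_j,a_j),Z^-)$, by the exact sequence of the triple. For $j<J$, \eqref{e:hD} gives
\[
Z(j,f_j,a_j)\subset Z(j+1,f_j,a_{j+1}).
\]
By induction, $uy^k$ is non-zero on $(Z(J,f_J,a_J),Z^-)$. But $f_J=R$, so
\[
Z(J,f_J,a_J)\subset Z(1,0,a_J+\theta D-R)=Z(1,0,c_k-1).
\]
This contradicts the definition of $c_k$.

\smallskip
\noindent{\bf Step 2.} \emph{For this $j$ there is $m\ge0$ with}
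\begin{equation}\label{e:nonzero}
H_{i-m}\bigl(\{S^{f_{j-1}}<a_j-\theta m\},\ \{S^{f_j}<a_j-\theta m\}\bigr)\ne0 .
\end{equation}

Outside the support of $\chi_j$, which is a closed subset of $U_j$, the functions $f_{j-1}$ and $f_j$ agree. By excision we may replace $P$ and $Q$ by their parts over $U_j$. In the $j$-th trivialization these parts are
\[
P=\bigcup_{m\ge0}G_m\times P_m,\qquad Q=\bigcup_{m\ge0}G_m\times Q_m ,
\]
where $P_m$ and $Q_m$ are the intersections of the two sets in \eqref{e:nonzero} with $e^{-1}(U_j)$. Both $P_m$ and $Q_m$ decrease with $m$.

Filter $P$ by $P^{(m)}=P\cap(G_m\times X)$, and $Q$ in the same way. Every compact set lies in a finite stage. The complement in $G_m$ of the centres of the $m$-cells deformation retracts to $G_{m-1}$. The product of this deformation with the identity of $X$ preserves $P$ and $Q$. So excision gives
\[
H_*(P^{(m)},P^{(m-1)})\cong\bigoplus_{m\text{-cells of }G}H_{*-m}(P_m),
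\]
and the same for $Q$, compatibly with the inclusions. Hence the chain complex of $(P,Q)$ has an exhaustive filtration whose $m$-th quotient has homology $\bigoplus H_{*-m}(P_m,Q_m)$. Since $H_i(P,Q)\ne0$, some $H_{i-m}(P_m,Q_m)$ is non-zero. By excision again, this is the group in \eqref{e:nonzero}.

\smallskip
\noindent{\bf Step 3.} By Lemma~\ref{l:lens}, one of $S^{f_{j-1}}$ and $S^{f_j}$ has a critical point $x$ of index $i-m$ or $i-m-1$, with value in $[a_j-\theta m-R,\,a_j-\theta m)$. In its weight the terms $\theta m$ cancel:
\[
a_j-\theta rk-R\;\le\;w(x)\;\le\;a_j-\theta rk+\theta .
\]
Since $0\le a_j-c_k\le R$, the proposition follows.
\end{proof}

\subsection{End of the proof}
By Lemma~\ref{l:bounds} we have $w_{k+1}\ge w_k-\theta r$, and
\[
w_0-w_{k_n}\ge\theta r\alpha n-(C_0+\eta)n\ge n .
\]
So every point of the interval $[w_{k_n},w_0]$ is within $\theta r$ of some $w_k$. By Proposition~\ref{p:key}, it is within $R+\theta(r+1)$ of the weight of a critical point. Therefore
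\[
\sum_{j=0}^J\#\Crit S^{f_j}\;\ge\;\frac{n}{2R+2\theta(r+1)}
\]
for all large $n$, all small $\tau$ and all regular $b$. Integrating over $b$ and applying Lemma~\ref{l:volume} proves Theorem~\ref{t:linear} for large $n$. Decreasing $c$ covers the remaining $n$. \qed

\begin{proof}[Proof of the Corollary]
If $\pi_1(B)$ is infinite, use Proposition~\ref{p:infinite}. Otherwise Theorem~\ref{t:linear} applies, since a classical Hamiltonian is bounded below, has a complete flow, and satisfies \eqref{e:twist}. Cover each graph by finitely many cubes.
\end{proof}

\section{Proof of Theorem~\ref{t:loops}}

In this section homology has coefficients in $\F$. Add a constant to $H$ so that $\widetilde H\ge\eps|\xi|$. Then also $K\ge\eps|\xi|$, and hence
\begin{equation}\label{e:slow}
\langle\xi,v\rangle-\tau K(t,q,\xi)\le-\tfrac12\eps\tau|\xi|\qquad\text{whenever }|v|\le\tfrac12\eps\tau .
\end{equation}
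Let $C_0>0$ bound $H$ on the zero section, and put $R=4C_0/\delta$.

Choose open geodesic balls $U\Subset U'\Subset U''$ around $o$, with radii smaller than $\eps/4$ and than the injectivity radius. Let $f\colon B\to[0,R]$ be smooth, equal to $0$ on $U$ and to $R$ outside a compact subset of $U'$.

Fix a large $N$. Apply Section~\ref{s:discrete} with $\mathcal F=\{f,R\}$ to all $n\in[N,2N]$, using the same $1$-periodic $K$, the same small $\tau$, and a point $b$ that is regular for all these $n$. We write $X_n$ and $S_n$ for the resulting spaces and functions.

\subsection{Ranks}
Let $\Omega'$ be the space of paths from $U''$ to $b$. Appending a shortest geodesic from $o$ to $b$ gives a homotopy equivalence $\Omega B\to\Omega'$. Let $\mathcal V\subset H_*(\Omega')$ be the image of $H_*(\Omega^{\eps N/8})$. Its dimension is $\beta:=\beta(\eps N/8)$.

Put $\Lambda=2C_0N+R$. For $O\in\{U,U'\}$ and $a\ge-\Lambda$ let
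\[
X_n(O,a)=\{x\in X_n:\ e(x)\in O,\ S_n(x)<a\}.
\]
By \eqref{e:lower}, $X_n(O,-\Lambda)$ does not meet $\{\xi=0\}$. The cap product with $u$, followed by the map taking $x$ to its path, therefore defines a homomorphism
\[
H_*\bigl(X_n(O,a),X_n(O,-\Lambda)\bigr)\to H_{*-\nu}(\Omega').
\]
Let $I_n(O,a)$ be its image, and put $\rk_n(O,a)=\dim\bigl(I_n(O,a)\cap\mathcal V\bigr)$. This is non-decreasing in $O$ and in $a$. Finally let
\[
h_n(a)=\dim H_*\bigl(\{S_n^f<a\},\{S_n+R<a\}\bigr).
\]

\begin{lemma}\label{l:ranks}
\begin{itemize}
\item[(a)] $\rk_n(O,a)=0$ for $a\le-2C_0N$, and $\rk_n(O,a)=\beta$ for $a>0$.
\item[(b)] $\rk_{n+1}(U,a)\ge\rk_n(U',a)$.
\item[(c)] $h_n(a)\ge\rk_n(U,a)-\rk_n(U',a-R)$ for $a\ge-2C_0N$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first claim follows from \eqref{e:lower}. For the second, append the geodesic to the loops in $\Omega^{\eps N/8}$. For large $N$, the resulting paths can be parametrized on $[0,1]$ with Lipschitz constant at most $\eps n/4$. Subdivide them into $M$ equal steps and define the $v_i$ by \eqref{e:v}, so that $|v_i|\le\eps\tau/2$. By \eqref{e:slow}, we have $S_n\le-\frac12\eps\tau\sum|\xi_i|$ for all $\xi\in W^M$. So the product of a cycle of such paths with a large ball in $W^M$ is a relative cycle in $(X_n(O,a),X_n(O,-\Lambda))$. Up to sign, it maps to the class of the original cycle.

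(b) Given $x\in X_n$ with $e(x)\in U'$, subdivide the radial geodesic from $o$ to $e(x)$ into $1/\tau$ equal steps. Put these steps in front of $x$, with arbitrary new variables $\xi_i$. This gives a point of $X_{n+1}$ with $e=o$. Since $K$ is $1$-periodic, the old steps keep their contribution to the action. By \eqref{e:slow}, the new steps contribute at most $-\frac12\eps\tau\sum|\xi_i|$.

So the product of a relative cycle in $(X_n(U',a),X_n(U',-\Lambda))$ with a large ball in the new variables is a relative cycle in $(X_{n+1}(U,a),X_{n+1}(U,-\Lambda))$. The paths have only been extended inside $U''$, so the class in $H_*(\Omega')$ is unchanged up to sign. Hence $I_n(U',a)\subset I_{n+1}(U,a)$.

(c) Put $P=\{S_n^f<a\}\cap e^{-1}(U')$ and $Q=X_n(U',a-R)$. By excision, $h_n(a)=\dim H_*(P,Q)$. Let $I$ be the image of $H_*(P,X_n(U',-\Lambda))$ in $H_*(\Omega')$. The exact sequence of the triple gives
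\[
\dim I/I_n(U',a-R)\le h_n(a).
\]
Since $f=0$ on $U$, the space $I$ contains $I_n(U,a)$. Intersecting with $\mathcal V$ proves the claim.
\end{proof}

\subsection{End of the proof}
Put
\[
T_n=\int_{-2C_0N}^0\rk_n(U,a)\,da,\qquad \mathcal N_n(b)=\#\Crit S_n^f+\#\Crit S_n .
\]
Then $0\le T_n\le2C_0N\beta$, and $T_n\le T_{n+1}$ by Lemma~\ref{l:ranks}\,(b). Lemma~\ref{l:lens} gives $\int h_n(a)\,da\le R\,\mathcal N_n(b)$. By Lemma~\ref{l:ranks},
\[
R\,\mathcal N_n(b)\;\ge\;\int_{-2C_0N}^{R}\bigl(\rk_n(U,a)-\rk_{n+1}(U,a-R)\bigr)\,da\;=\;R\beta-(T_{n+1}-T_n).
\]
Write $(\cdot)_+$ for the positive part. Summing over $n$, we obtain for every regular $b$
\[
\sum_{n=N}^{2N-1}\bigl(\beta-\mathcal N_n(b)\bigr)_+\;\le\;\frac{T_{2N}-T_N}{R}\;\le\;\frac{2C_0N\beta}{R}\;=\;\frac{\delta N\beta}{2}.
\]
Integrate over $b$ and let $\tau\to0$. By Lemma~\ref{l:volume},
\[
\sum_{n=N}^{2N-1}\Bigl(\beta\vol(B)-\mu(\gf^n\Gamma_0)-\mu(\gf^n\Gamma_f)\Bigr)_+\;\le\;\delta N\cdot\tfrac12\beta\vol(B).
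\]
So at most $\delta N$ of the summands exceed $\frac12\beta\vol(B)$. This proves Theorem~\ref{t:loops}. \qed

\end{document}
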